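\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ht}{\widetilde H^s(\Omega)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title[Uniqueness for the nonlinear fractional magnetic equation]{An Elementary Proof of Uniqueness for the Nonlinear Fractional Magnetic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Zhou proved that partial exterior measurements for a fractional magnetic Schr\"odinger equation with analytic nonlinearity determine the linear part up to gauge and the nonlinear part exactly. We give a short, self-contained proof of their theorem. It needs no H\"older estimates, higher order linearization, strong maximum principle or Carleman estimates, and it does not assume the solution of the linear inverse problem.
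\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$, and let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with smooth boundary. This paper concerns the recovery of a magnetic potential $A(x,y)$ and a nonlinear electric potential $a(x,z)$ from exterior measurements for the problem
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^s_Au+a(x,u)=0&\text{in }\Omega,\\
u=g&\text{in }\Omega_e:=\R^n\setminus\overline\Omega.
\end{cases}
\end{equation}
The operator $(-\Delta)^s_A$, recalled in Section~\ref{sec:notation}, is due to Covi \cite{Covi}, who related it to weighted random walks with long jumps.

Ghosh, Salo and Uhlmann \cite{GSU} solved the inverse problem for $(-\Delta)^s+q$ by unique continuation and Runge approximation, and one measurement was shown to suffice in \cite{GRSU}. Covi \cite{Covi} proved uniqueness up to gauge for $(-\Delta)^s_A+q$. Semilinear equations with $A=0$ are studied in \cite{LaiLin1,LaiLin2,LinLiu,KowWang}, among other works.

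Uniqueness for \eqref{eq:main} is a theorem of Lai and Zhou \cite{LaiZhou}. They construct solutions using a maximum principle, a barrier, the boundary regularity theorem of Ros-Oton and Serra \cite{RS} and a contraction argument. They then apply Covi's theorem to the first linearization. The Taylor coefficients of $a$ are recovered one at a time by higher order linearization (see \cite{KLU,LLLS}), Runge approximation and a strong maximum principle.

The argument closest to ours is that of Li \cite{Li}, who treats a different magnetic operator with a \emph{known} magnetic potential. Li observes that equal measurements give equal solutions, and that one linearization is then enough. That proof still relies on \cite{RS}, on the unique continuation theorem for $(-\Delta)^s$, and on an induction over the Taylor coefficients.

\medskip
We use the notation and the hypotheses of \cite{Covi,LaiZhou}. All functions are real valued.

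\begin{definition}
For $A:\R^n\times\R^n\to\R^n$, put
\[
A_s(x,y)=\tfrac12\big(A(x,y)+A(y,x)\big),\qquad A_a=A-A_s.
\]
Let $A_\parallel(x,y)$ be the orthogonal projection of $A(x,y)$ onto $\R(y-x)$ for $x\ne y$, and let $A_\parallel(x,x)=A(x,x)$. We write $A_{s\parallel}=(A_s)_\parallel$, $A_{a\parallel}=(A_a)_\parallel$ and
\[
Q_A(x)=(\nabla\cdot)^sA_{s\parallel}(x)+\int_{\R^n}|A(x,y)|^2\,dy .
\]
\end{definition}

The potential $A\in C^s_c(\R^n\times\R^n,\R^n)$ is supported in $\Omega\times\Omega$, and
\begin{equation}\label{eq:A}
A_{s\parallel}\in H^s(\R^{2n}),\qquad(\nabla\cdot)^sA_{s\parallel}\in L^\infty(\R^n),\qquad A_{a\parallel}(x,y)\cdot(y-x)\geq0.
\end{equation}
The function $a:\overline\Omega\times\R\to\R$ satisfies
\begin{equation}\label{eq:a}
a(\cdot,0)=0,\qquad z\mapsto a(\cdot,z)\text{ is analytic from $\R$ to }C^s(\overline\Omega),
\end{equation}
and there is $R_0>0$ such that
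\begin{equation}\label{eq:mono}
Q_A(x)+\p_za(x,z)\geq0\qquad\text{for }x\in\Omega,\ |z|<R_0.
\end{equation}

For small $g\in C_c^\infty(\Omega_e)$, Theorem~\ref{thm:wp} provides a unique small solution of \eqref{eq:main}. It defines the Dirichlet-to-Neumann (DN) map $\Lambda^s_{A,a}$ through \eqref{eq:DN}. The gauge relation $(A_1,q_1)\sim(A_2,q_2)$ means that
\[
(-\Delta)^s_{A_1}u+q_1u=(-\Delta)^s_{A_2}u+q_2u\qquad\text{for every }u\in H^s(\R^n),
\]
where $q_1,q_2$ are extended by zero outside $\Omega$.

\begin{theorem}[Lai--Zhou]\label{thm:main}
Let $(A_1,a_1)$ and $(A_2,a_2)$ satisfy the hypotheses above, and put $q_j=\p_za_j(\cdot,0)$. Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Suppose that for each $f\in C_c^\infty(W_1)$,
\begin{equation}\label{eq:hyp}
\Lambda^s_{A_1,a_1}[\varepsilon f]\big|_{W_2}=\Lambda^s_{A_2,a_2}[\varepsilon f]\big|_{W_2}\qquad\text{for all sufficiently small }\varepsilon>0.
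\end{equation}
Then $(A_1,q_1)\sim(A_2,q_2)$. Explicitly,
\begin{equation}\label{eq:gauge}
A_{1,a\parallel}=A_{2,a\parallel}\ \text{ in }\R^n\times\R^n,\qquad Q_{A_1}+q_1=Q_{A_2}+q_2\ \text{ in }\Omega.
\end{equation}
Moreover,
\begin{equation}\label{eq:nonlin}
a_1(x,z)-q_1(x)z=a_2(x,z)-q_2(x)z\qquad\text{in }\Omega\times\R.
\end{equation}
\end{theorem}

In \cite[Theorem 1]{LaiZhou} the DN maps are assumed to agree on all data in $C_c^\infty(W_1)$ of sufficiently small norm, which implies \eqref{eq:hyp}.

The proof begins as in \cite{Li}: the two equations have the same small solutions. After this, two observations finish it. First, the linear parts differ by a \emph{bounded operator on $L^2(\Omega)$}. This operator annihilates the linearized solutions, which are dense, so it is zero. Second, the values of a small solution at $x$ are then zeros of the difference of the nonlinear parts at $x$. Zeros of a nonzero analytic function are isolated. Hence the linearized solutions vanish wherever the nonlinear parts differ, and density rules this out. The second observation replaces both the induction and the strong maximum principle. It may be compared with the recovery of a polynomial nonlinearity from finitely many solutions by Lin and Liu \cite{LinLiu}.

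These two steps need only $L^2$ convergence and an $L^\infty$ bound, so the forward problem reduces to one convex minimization. Unique continuation is needed only for functions supported in $\overline\Omega$, and there it follows from the Weierstrass approximation theorem. The auxiliary statements are known in substance, and we credit them where they appear. All of them are proved here from textbook facts.

Section~\ref{sec:forward} contains the structure of the operator, the unique continuation statement and the well-posedness of \eqref{eq:main}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:inverse}.

\section{The forward problem}\label{sec:forward}

\subsection{Notations}\label{sec:notation}
Let $C_{n,s}>0$ be the normalizing constant of $(-\Delta)^s$. Put
\[
\alpha(x,y)=\sqrt{\frac{C_{n,s}}2}\,\frac{y-x}{|y-x|^{n/2+s+1}},\qquad \delta u(x,y)=u(x)-u(y).
\]
The fractional gradient is $\nabla^su=\alpha\,\delta u$, its adjoint is $(\nabla\cdot)^s$, and $(-\Delta)^s=(\nabla\cdot)^s\nabla^s$. The magnetic operator is defined for $u,v\in H^s(\R^n)$ by
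\[
\langle(-\Delta)^s_Au,v\rangle=\iint_{\R^{2n}}\big(\nabla^su+A(x,y)u(x)\big)\cdot\big(\nabla^sv+A(x,y)v(x)\big)\,dx\,dy .
\]

We use two standard facts about Sobolev spaces. The quantity $\|u\|_{L^2}+\|\nabla^su\|_{L^2}$ is an equivalent norm on $H^s(\R^n)$ \cite[Section 3]{DPV}. The closure $\Ht$ of $C_c^\infty(\Omega)$ in $H^s(\R^n)$ consists of the functions in $H^s(\R^n)$ that vanish in $\Omega_e$ \cite[Theorem 3.29]{McLean}.

A \emph{solution} of \eqref{eq:main} is a bounded function $u\in g+\Ht$ that satisfies the equation when tested against $\Ht$. We write
\[
q=\p_za(\cdot,0),\qquad r(x,z)=a(x,z)-q(x)z .
\]
By \eqref{eq:a} and Taylor's formula,
\begin{equation}\label{eq:r}
|r(x,z)|\leq Cz^2\qquad\text{for }x\in\Omega,\ |z|\leq R_0 .
\end{equation}

\subsection{Preliminary results}
The first lemma is a form of \cite[Lemma 3.3]{Covi}.

\begin{lemma}\label{lem:form}
The kernel $\sigma=2A_a\cdot\alpha$ is symmetric and nonnegative, and $Q_A$ is bounded. For $u,v\in H^s(\R^n)$,
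\begin{equation}\label{eq:form}
\langle(-\Delta)^s_Au,v\rangle=\E(u,v)+\int_\Omega Q_Auv\,dx,
\end{equation}
where
\[
\E(u,v)=\frac12\iint_{\R^{2n}}\Big(\frac{C_{n,s}}{|x-y|^{n+2s}}+\sigma(x,y)\Big)\,\delta u\,\delta v\,dx\,dy .
\]
Consequently $(-\Delta)^s_A+q=(-\Delta)^s+P$, where
\begin{equation}\label{eq:P}
Pu(x)=\int_\Omega\sigma(x,y)\big(u(x)-u(y)\big)\,dy+\big(Q_A(x)+q(x)\big)u(x)
\end{equation}
for $x\in\Omega$, and $Pu=0$ outside $\Omega$. The operator $P$ is bounded on $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Write $A\cdot\alpha=\sigma/2+\tau$ with $\tau=A_s\cdot\alpha$. Since $\alpha$ is antisymmetric, $\sigma$ is symmetric and $\tau$ is antisymmetric. Both kernels vanish outside $\Omega\times\Omega$ and are $O(|x-y|^{-n/2-s})$. As $n/2+s<n$, they are integrable in each variable, uniformly in the other. By Schur's test, $P$ is bounded once $Q_A$ is, and the integrals below converge absolutely.

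Because $\alpha$ is a positive multiple of $y-x$, we have $\sigma=2A_{a\parallel}\cdot\alpha\geq0$ and $\tau=A_{s\parallel}\cdot\alpha$. Thus
\[
\langle A_{s\parallel},\nabla^sv\rangle=\iint\tau\,\delta v=2\iint\tau(x,y)v(x).
\]
Hence $(\nabla\cdot)^sA_{s\parallel}=2\int\tau(\cdot,y)\,dy$, and $Q_A$ is bounded and vanishes outside $\Omega$. The cross terms in the definition of $(-\Delta)^s_A$ add up to
\begin{align*}
\iint(A\cdot\alpha)\big(v(x)\,\delta u+u(x)\,\delta v\big)
&=\iint\Big(\frac\sigma2+\tau\Big)\big(\delta u\,\delta v+\delta(uv)\big)\\
&=\frac12\iint\sigma\,\delta u\,\delta v+2\iint\tau(x,y)u(x)v(x),
\end{align*}
since $\delta u\,\delta v$ is symmetric and $\delta(uv)$ is antisymmetric. Adding the two remaining terms gives \eqref{eq:form}. Finally, $\frac12\iint\sigma\,\delta u\,\delta v=\iint\sigma\,v(x)\,\delta u$, which gives \eqref{eq:P}.
\end{proof}

Let $w\in\Ht$, and fix a ball $B\subset\Omega_e$. Integrating only over $\Omega\times B$ shows that $\|\nabla^sw\|_{L^2}\geq c\|w\|_{L^2}$. Therefore
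\begin{equation}\label{eq:coercive}
\E(w,w)\geq\|\nabla^sw\|_{L^2}^2\geq c'\|w\|_{H^s}^2\qquad\text{for }w\in\Ht .
\end{equation}
If $f\in C_c^\infty(\Omega_e)$, then $wf=0$, so $\delta w\,\delta f=-w(x)f(y)-w(y)f(x)$. This gives
\begin{equation}\label{eq:S}
\langle(-\Delta)^sw,f\rangle=\langle(-\Delta)^sf,w\rangle=-\int_\Omega w\,Sf\,dx,
\end{equation}
where
\[
Sf(x)=C_{n,s}\int_{\R^n}\frac{f(y)}{|x-y|^{n+2s}}\,dy,\qquad x\in\Omega,
\]
is a bounded function.

The next statement is the only unique continuation that we need. Results of this type go back to Riesz \cite{Riesz}, and \cite[Theorem 1.2]{GSU} is more general. The proof combines differentiation of the kernel and polynomial approximation, as in \cite{IM}, with a passage to the heat kernel, as in \cite{GU,FGKU}.

\begin{proposition}\label{prop:ucp}
Let $W\subset\Omega_e$ be a nonempty open set, and let $w\in L^2(\Omega)$. If $\int_\Omega w\,Sf\,dx=0$ for all $f\in C_c^\infty(W)$, then $w=0$.
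\end{proposition}

\begin{proof}
By Fubini's theorem, the case $k=0$ of
\begin{equation}\label{eq:moments}
\int_\Omega w(y)\,|x-y|^{-n-2s-2k}\,dy=0,\qquad x\in W,
\end{equation}
holds. We have $\Delta|x|^{-p}=p(p+2-n)|x|^{-p-2}$, and the coefficient is positive for $p>n$. Applying $\Delta_x$ repeatedly gives \eqref{eq:moments} for every integer $k\geq0$.

Fix $x\in W$. For $y\in\Omega$, the variable $t=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. On this interval $t^{-n/2-s}e^{-1/t}$ is a uniform limit of polynomials in $t$. Hence \eqref{eq:moments} yields
\[
\int_\Omega w(y)\,e^{-|x-y|^2}\,dy=0,\qquad x\in W.
\]
The left side is real analytic in $x\in\R^n$, so it vanishes identically. The Fourier transform of the Gaussian has no zeros, and so $w=0$.
\end{proof}

\subsection{Well-posedness and boundedness of solutions}
We use the classical method of truncation and convex minimization. For the nonlinearity $qu^p$ and $A=0$, it appears in \cite[Section 2]{DRR}.

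\begin{theorem}\label{thm:wp}
Let $g\in C_c^\infty(\Omega_e)$ and $\|g\|_{L^\infty}<R_0$. Then \eqref{eq:main} has exactly one solution $u_g$ with $\|u_g\|_{L^\infty}<R_0$, and
\begin{equation}\label{eq:sup}
\|u_g\|_{L^\infty}\leq\|g\|_{L^\infty}.
\end{equation}
\end{theorem}

\begin{proof}
Put $h(x,z)=Q_A(x)z+a(x,z)$. By \eqref{eq:form}, the equation reads
\begin{equation}\label{eq:weak}
\E(u,\phi)+\int_\Omega h(x,u)\phi\,dx=0\qquad\text{for all }\phi\in\Ht .
\end{equation}
By \eqref{eq:mono}, $h(x,\cdot)$ is nondecreasing on $(-R_0,R_0)$. If $u$ and $u'$ are solutions with values in this interval, testing with $u-u'$ gives $\E(u-u',u-u')\leq0$. So $u=u'$ by \eqref{eq:coercive}.

For existence, let $M=\|g\|_{L^\infty}$ and $T(z)=\max\{-M,\min\{z,M\}\}$. The function $h(x,T(z))$ is bounded, continuous and nondecreasing in $z$, and zero at $z=0$. Hence $\Phi(x,z)=\int_0^zh(x,T(t))\,dt$ is convex in $z$, and $0\leq\Phi(x,T(z))\leq\Phi(x,z)$. By \eqref{eq:coercive}, the continuous functional
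\[
J(u)=\frac12\E(u,u)+\int_\Omega\Phi(x,u)\,dx
\]
is strictly convex and coercive on $g+\Ht$. It therefore has a unique minimizer $u$.

Since $|\delta T(u)|\leq|\delta u|$ and $T(g)=g$, we have $T(u)\in g+\Ht$ and $J(T(u))\leq J(u)$. Thus $T(u)=u$. This is \eqref{eq:sup}, and it shows that the Euler--Lagrange equation of $J$ is \eqref{eq:weak}.
\end{proof}

\begin{remark}
The small solutions used in \cite{LaiZhou} obey $\|u\|_{C^s}\leq C\|g\|_{C_c^\infty}$. For small $g$ they lie in the uniqueness class of Theorem~\ref{thm:wp}, so they equal $u_g$. The DN map below is therefore the one in \cite{LaiZhou}.
\end{remark}

\section{The inverse problem}\label{sec:inverse}

\subsection{Linearization}
By \eqref{eq:mono}, $Q_A+q\geq0$. In view of \eqref{eq:form} and \eqref{eq:coercive}, the symmetric form of $(-\Delta)^s+P$ is an equivalent inner product on $\Ht$. By the Riesz representation theorem, for each $F\in L^2(\Omega)$ there is a unique $GF\in\Ht$ with
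\[
\big\langle((-\Delta)^s+P)GF,\phi\big\rangle=\int_\Omega F\phi\,dx\qquad\text{for all }\phi\in\Ht .
\]
As an operator on $L^2(\Omega)$, $G$ is bounded, symmetric and injective.

The next lemma combines the first order linearization of \cite{Li} with the duality proof of Runge approximation from \cite{GSU}. For the representation $GSf$ of linear solutions, see also \cite[Section 2]{HL}.

\begin{lemma}\label{lem:lin}
For $f\in C_c^\infty(\Omega_e)$,
\[
\varepsilon^{-1}u_{\varepsilon f}\to v_f:=GSf\qquad\text{in }L^2(\Omega)\text{ as }\varepsilon\to0^+.
\]
For every nonempty open $W\subset\Omega_e$, the space $\{v_f:f\in C_c^\infty(W)\}$ is dense in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
We have $Pg=0$ for $g\in C_c^\infty(\Omega_e)$. By \eqref{eq:S}, the function $u_g-g\in\Ht$ therefore solves $((-\Delta)^s+P)(u_g-g)=Sg-r(x,u_g)$ in $\Omega$. Thus
\[
u_g=G\big(Sg-r(\cdot,u_g)\big)\qquad\text{in }\Omega.
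\]
For $g=\varepsilon f$, we have $\|r(\cdot,u_g)\|_{L^\infty(\Omega)}=O(\varepsilon^2)$ by \eqref{eq:r} and \eqref{eq:sup}. This proves the convergence.

Let $\psi\in L^2(\Omega)$ be orthogonal to $v_f$ for all $f\in C_c^\infty(W)$. Then $\int_\Omega(G\psi)\,Sf\,dx=0$ for these $f$. Proposition~\ref{prop:ucp} gives $G\psi=0$, so $\psi=0$.
\end{proof}

\subsection{The DN map}
For $g$ as in Theorem~\ref{thm:wp} and $v\in H^s(\R^n)$, define
\begin{equation}\label{eq:DN}
\langle\Lambda^s_{A,a}[g],[v]\rangle=\langle(-\Delta)^s_Au_g,v\rangle+\int_\Omega a(x,u_g)v\,dx .
\end{equation}
Brackets denote classes modulo $\Ht$. Since $u_g$ is a solution, the right side depends only on $[v]$. Restriction to an open set $W\subset\Omega_e$ means testing with $v\in C_c^\infty(W)$. Such a $v$ vanishes in $\Omega$, so Lemma~\ref{lem:form} gives
\begin{equation}\label{eq:DNext}
\langle\Lambda^s_{A,a}[g],[v]\rangle=\langle(-\Delta)^su_g,v\rangle .
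\end{equation}

From now on, a subscript $j=1,2$ marks the objects that belong to $(A_j,a_j)$, and $R_0$ is the smaller of the two constants in \eqref{eq:mono}. The following observation underlies \cite{GRSU} and is used for semilinear equations in \cite{LaiLin2,Li,LinLiu}.

\begin{lemma}\label{lem:same}
If $\Lambda^s_{A_1,a_1}[g]|_{W_2}=\Lambda^s_{A_2,a_2}[g]|_{W_2}$, then $u_{1,g}=u_{2,g}$.
\end{lemma}

\begin{proof}
The difference $w=u_{1,g}-u_{2,g}$ lies in $\Ht$. By \eqref{eq:DNext} and \eqref{eq:S}, $\int_\Omega w\,Sv\,dx=0$ for all $v\in C_c^\infty(W_2)$. Proposition~\ref{prop:ucp} gives $w=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $b=r_1-r_2$, and fix $f\in C_c^\infty(W_1)$. By \eqref{eq:hyp} and Lemma~\ref{lem:same}, for every large integer $m$ the two problems with exterior value $f/m$ have a common solution $u_m$. It solves
\[
(-\Delta)^su_m+P_ju_m+r_j(x,u_m)=0\qquad\text{in }\Omega,\quad j=1,2.
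\]
Subtracting, we obtain
\begin{equation}\label{eq:key}
(P_1-P_2)u_m+b(x,u_m)=0\qquad\text{a.e. in }\Omega.
\end{equation}
By \eqref{eq:sup} and Lemma~\ref{lem:lin}, applied to $(A_1,a_1)$,
\begin{equation}\label{eq:um}
\|u_m\|_{L^\infty}\leq\|f\|_{L^\infty}/m,\qquad mu_m\to v_f:=G_1Sf\quad\text{in }L^2(\Omega).
\end{equation}

\subsubsection{The linear part}
By \eqref{eq:r} and \eqref{eq:um}, $b(x,u_m)=O(m^{-2})$ uniformly in $\Omega$. Multiply \eqref{eq:key} by $m$ and let $m\to\infty$. Since $P_1-P_2$ is bounded on $L^2(\Omega)$, we get $(P_1-P_2)v_f=0$. The functions $v_f$ with $f\in C_c^\infty(W_1)$ are dense, so
\[
P_1=P_2 .
\]
By Lemma~\ref{lem:form}, this says precisely that $(A_1,q_1)\sim(A_2,q_2)$.

To obtain \eqref{eq:gauge}, take $\phi,\psi\in C_c^\infty(\Omega)$ with disjoint supports. Then
\[
\int_\Omega\psi\,P_j\phi\,dx=-\iint\sigma_j(x,y)\psi(x)\phi(y)\,dx\,dy,
\]
so $\sigma_1=\sigma_2$ off the diagonal. There $A_{j,a\parallel}=\sigma_j\alpha/(2|\alpha|^2)$, while $A_{j,a\parallel}=0$ on the diagonal. This proves the first identity in \eqref{eq:gauge}. The second is $P_1\mathbf 1_\Omega=P_2\mathbf 1_\Omega$.

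\subsubsection{The nonlinear part}
Now \eqref{eq:key} reduces to $b(x,u_m(x))=0$. Outside a single null set, this identity and the bound $|u_m(x)|\leq\|f\|_{L^\infty}/m$ hold for all large $m$. Consider the open set
\[
U=\{x\in\Omega:\ b(x,z)\neq0\text{ for some }z\in\R\},
\]
which does not depend on $f$.

For $x\in U$, the function $b(x,\cdot)$ is real analytic on $\R$ and not identically zero, so its zeros are isolated. For almost every $x\in U$, the numbers $u_m(x)$ are zeros of this function and tend to $0$. Hence they equal $0$ from some index on, the index depending on $x$. In particular $mu_m\to0$ almost everywhere in $U$. By \eqref{eq:um}, $v_f=0$ almost everywhere in $U$.

Thus $\mathbf 1_U$ is orthogonal to $v_f$ for every $f\in C_c^\infty(W_1)$. By Lemma~\ref{lem:lin}, $U$ has measure zero. Being open, it is empty. This is \eqref{eq:nonlin}, and Theorem~\ref{thm:main} is proved. \qed

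\begin{remark}
The proof did not use the first two conditions in \eqref{eq:A} or any H\"older continuity. Theorem~\ref{thm:main} therefore remains true without those two conditions, and with $C^s$ replaced by $C^0$ in the hypotheses on $A$ and $a$.
\end{remark}

\end{document}
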